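\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\cc}{\mathbb C}
\newcommand{\pp}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rema}{Remark}

\title[One side continuity via convexity]{One side continuity of meromorphic
mappings:\\ a proof by convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Ivashkovich: if a meromorphic mapping takes
a strictly pseudoconvex hypersurface of $\cc^2$ into a compact set without complex
curves, then it is continuous up to the hypersurface from the pseudoconvex side.
The proof rests on convexity and the mean value property. It applies to the
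boundary of any convex domain in $\cc^2$, smooth or not.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Statement of the result}
Write $z_j=x_j+iy_j$ for the coordinates in $\cc^2$. In a neighborhood $U$ of the
origin consider a real analytic strictly pseudoconvex hypersurface $M\ni 0$ and
its pseudoconvex side $U^+$, which is called the concave side in \cite{Iv}. We
choose the coordinates so that
\begin{equation}\label{eq-m}
\begin{split}
M&=\{z\in U: y_2=|z_1|^2+r(z_1,\bar z_1,x_2)\},\\
U^+&=\{z\in U: y_2>|z_1|^2+r(z_1,\bar z_1,x_2)\},
\end{split}
\end{equation}
with $r$ vanishing at the origin to order at least three. The purpose of this note
is to give a simple proof of the main result of \cite{Iv}.

\begin{thm}[Ivashkovich]\label{main}
Let $K$ be a compact subset of a complex manifold $U'$ which contains no germ of a
non-constant complex curve. If a meromorphic mapping $f:U\to U'$ satisfies
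$f(M\setminus I_f)\subset K$, then $f$ is continuous on $\overline{U^+}$.
\end{thm}

Here $I_f$ is the indeterminacy set of $f$. It is discrete, and, as in
\cite[\S 2.1]{Iv}, the neighborhood $U$ is always taken so small that
$I_f\subset\{0\}$. The assertion is thus that $f(z)$ has a limit when $z\to 0$ in
$\overline{U^+}\setminus\{0\}$. The condition on $K$ says that every holomorphic
map from a disk to $U'$ with image in $K$ is constant.

A quadratic change of coordinates makes $U^+$ convex near the origin, and this is
the only property of $M$ that we need. So we shall in fact prove the following.

\begin{thm}\label{convex}
Let $D\subset\cc^2$ be an open convex set with $0\in\partial D$, and let $K$ be as
in Theorem~\ref{main}. If a meromorphic mapping $f:U\to U'$ sends
$(U\cap\partial D)\setminus\{0\}$ into $K$, then $f(z)$ has a limit when $z\to 0$
in $\overline D\setminus\{0\}$.
\end{thm}

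\subsection{Earlier work}
When $K$ is a sphere in $\cc^N$, the mapping $f$ of Theorem~\ref{main} is even
holomorphic at the origin. This is due to Pinchuk, see Lemma~6.6 of \cite{P}, and
also \cite{C}. The same was claimed for general $K$ in \cite{SV}, where the fiber
of the graph over the origin is studied by cutting $M$ with complex lines. The
mapping $(z_1^3/z_2,\,z_2)$ of Ivashkovich and Meylan \cite{IM} shows that this
claim fails. Theorem~\ref{main} is a substitute for it, and it is used in
\cite{Iv} to carry Pinchuk's result over to locally spherical targets.

From \cite{Iv} we take the general plan: lift $f$ to a modification of $U$, show
that the strict transform of $M$ covers an open piece of the exceptional curve, and
conclude by connectedness. The difficulty lies in the second step. In \cite{Iv} the
hypersurface is put into Chern--Moser normal form, and families of disks on a tower
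of blowings-up are described through Weierstrass polynomials, their discriminants
and Puiseux expansions with a parameter. The intersections of these disks with $M$
are then computed case by case, according to the order of contact (Lemma~2.1
there). Perturbation arguments transfer the outcome to the strict transform and to
the limit sets of $f$ (Lemmas~3.1 and~4.1 there).

We compute no intersections. Near a general point of the exceptional curve, moving
parallel to this curve amounts to a small translation in the $z_2$-direction of
$\cc^2$ (Lemma~\ref{chart}). By convexity an open set of such translations keeps
us inside $D$. By convexity again, no circle around the exceptional curve is mapped
into $D$, since the mean value of its image is the origin. These two remarks give
the open piece (Lemma~\ref{open}). The tower of blowings-up is not needed either:
the normalization of the graph suffices.

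\begin{rema}
Two of our tools are classical. Lemma~\ref{chart} is the description of an
exceptional curve by a Puiseux series with one free coefficient, compare
\cite[Chapter~4]{FJ}. The local convexification of $M$ is known as Narasimhan's
lemma, see \cite[\S 3.2]{Kr}. Both are proved below in the form in which we use
them.
\end{rema}

\section{Coordinates near the exceptional curve}

\subsection{Generalities}
The graph of a meromorphic mapping $f:U\to U'$ is an irreducible two-dimensional
analytic subset of $U\times U'$ whose projection to $U$ is proper. Over
$U\setminus\{0\}$ it is the graph of a holomorphic map. Let $\hat U$ be its
normalization. Recall that $\hat U$ is an irreducible complex surface with isolated
singularities, and that it maps onto the graph by a finite holomorphic map which is
biholomorphic over the smooth part, see \cite[Chapters 6 and 8]{GR}. The two
projections give holomorphic maps
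\[
\pi=(\pi_1,\pi_2):\hat U\to U\qquad\text{and}\qquad \hat f:\hat U\to U'.
\]
The map $\pi$ is proper, so $E:=\pi^{-1}(0)$ is a compact analytic set and has
finitely many irreducible components. Moreover
$\pi:\hat U\setminus E\to U\setminus\{0\}$ is biholomorphic, and
$\hat f=f\circ\pi$ on $\hat U\setminus E$.

\subsection{The projection at a general point}

\begin{lem}\label{chart}
There is a finite set $S\subset E$ such that every $p\in E\setminus S$ is the
center of a coordinate bidisk $\{|s|<\eps,\ |t|<\eps\}$ of $\hat U$ in which
$E=\{s=0\}$ and
\begin{equation}\label{form}
\pi(s,t)=\bigl(s^d,\ g(s)+s^mt\bigr),
\end{equation}
where $d,m\ge 1$ are integers and $g$ is holomorphic.
\end{lem}

\begin{proof}
The reduced curve $Z=\{\pi_1=0\}$ contains $E$. Let $S$ consist of the points of
$E$ which are singular on $\hat U$, singular on $Z$, or isolated in $E$. This set
is finite because $E$ is compact. Near $p\in E\setminus S$ take coordinates $(s,t)$
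centered at $p$ with $E=Z=\{s=0\}$. Then $\pi_1$ is $s^d$ times a non-vanishing
function. Absorbing a $d$-th root of this function into $s$, we get in a small
bidisk
\[
\pi_1=s^d,\qquad \pi_2=\sum_{k\ge 1}c_k(t)s^k .
\]
Since $\pi$ is injective off $E$, the function $\pi_2(s,\cdot)$ is injective for
every $s\ne 0$. In particular some $c_k$ is non-constant; let $c_m$ be the first
one. With $g(s):=\pi_2(s,0)$ we have
\[
\pi_2=g(s)+s^mh(s,t),
\]
where $h$ is holomorphic and $h(0,t)=c_m(t)-c_m(0)$. The functions $h(s,\cdot)$,
$s\neq0$, are injective. By Hurwitz's theorem so is their non-constant limit
$h(0,\cdot)$. Hence $\frac{\partial h}{\partial t}(0,0)\ne 0$, and we can take $h$
as the new coordinate $t$.
\end{proof}

\section{Strict transform of a convex hypersurface}

\subsection{An open piece of the exceptional curve}
Let $D$ be as in Theorem~\ref{convex}. Before applying Lemma~\ref{chart} we make a
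complex linear change of coordinates so that $D$ meets the axis $\{z_1=0\}$. Being
open and convex with $0\in\partial D$, it then contains points of this axis
arbitrarily close to the origin. The strict transform of $\partial D$ is the set
\[
M^*:=\overline{\pi^{-1}(\partial D\setminus\{0\})}\subset\hat U .
\]

\begin{lem}\label{open}
Let $p\in E\setminus S$ belong to the closure of $\pi^{-1}(D)$. Then, in the
coordinates of Lemma~\ref{chart}, the set $M^*$ contains a non-empty open subset of
the disk $\{s=0\}$.
\end{lem}

\begin{proof}
Take $(s_n,t_n)\to(0,0)$ with $a_n:=\pi(s_n,t_n)\in D$. Since $0\notin D$, we have
$s_n\neq0$. Write $s_n^m=\rho_n\omega_n$ with $\rho_n>0$ and $|\omega_n|=1$.
Passing to a subsequence, we may assume that $\rho_n<1$ and $\omega_n\to\omega$.
The set
\[
V:=\{\lambda\in\cc:\ |\lambda|<\eps,\ (0,\omega\lambda)\in D\}
\]
is open and non-empty. We fix $\lambda\in V$ and show that the point
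$(s,t)=(0,\lambda)$ lies in $M^*$.

For large $n$ we have $|t_n+\lambda|<\eps$, and also
$b_n:=a_n+(0,\omega_n\lambda)\in D$, because $b_n\to(0,\omega\lambda)\in D$. By
\eqref{form} and convexity,
\[
\pi(s_n,t_n+\lambda)=a_n+(0,s_n^m\lambda)=(1-\rho_n)a_n+\rho_nb_n\in D .
\]
Thus the loop
\[
\gamma_n(\theta):=\pi(e^{i\theta}s_n,\,t_n+\lambda),\qquad 0\le\theta\le2\pi,
\]
which lies in $U\setminus\{0\}$, starts in $D$. It cannot stay in the convex set
$D$, since its mean value is
\[
\frac1{2\pi}\int_0^{2\pi}\gamma_n(\theta)\,d\theta=\pi(0,t_n+\lambda)=0\notin D .
\]
So $\gamma_n(\theta_n)\in\partial D\setminus\{0\}$ for some $\theta_n$. The points
$(e^{i\theta_n}s_n,\,t_n+\lambda)$ belong to $M^*$ and converge to $(0,\lambda)$.
\end{proof}

\subsection{An example}
This example is not used in the proofs. It shows that $M^*$ need not contain a
neighborhood of $p$ in $E$. Take $D=\{y_2>|z_1|^2\}$ and the mapping
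$f=(z_2-iz_1^2)/z_1^4$ to $\pp^1$. In the coordinates $s=z_1$, $t=f$ on the graph
we have $\pi(s,t)=(s,\,is^2+s^4t)$, and $\pi^{-1}(D)$ is given by
\begin{equation}\label{ex}
\im(s^4t)-2(\im s)^2>0 .
\end{equation}
If $\im t>0$, the left hand side changes sign on every small circle
$|s|=\mathrm{const}$, so $(0,t)\in M^*$. Conversely, suppose that it vanishes along
a sequence with $0\ne s\to0$ and $t\to t_0$. Then $\im s=O(|s|^2)$, hence
$s^4/|s|^4\to1$ and $\im t_0\ge0$. Therefore $M^*\cap\{s=0\}$ is the half-plane
$\{\im t\ge0\}$.

The disks $\{t=\mathrm{const}\}$ here fall under the borderline Subcase~2b in the
proof of Lemma~2.1 of \cite{Iv}, which applies the open mapping theorem to their
leading coefficient. In this example that coefficient is the constant $i$, so a
further argument would be required there. In Lemma~\ref{open} such families need no
separate treatment.

\section{Continuity of the mapping}

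\subsection{Convex domains: proof of Theorem \ref{convex}}
Let $B_\delta\Subset U$ be the ball of small radius $\delta$ about the origin. Each
$D\cap B_\delta$ is a non-empty convex subset of $U\setminus\{0\}$. Hence
\[
L:=\bigcap_{\delta}\overline{\pi^{-1}(D\cap B_\delta)}\subset E
\]
is an intersection of nested non-empty connected compact sets, and so it is
non-empty and connected.

Since $K$ is closed, $\hat f(M^*)\subset K$. If $p\in L\setminus S$, then by
Lemma~\ref{open} the irreducible component of $E$ through $p$ contains a disk which
$\hat f$ sends into $K$. So $\hat f$ is constant on this disk, and hence on the
whole component. As $S$ is finite and $E$ has finitely many components, the set
$\hat f(L)$ is finite. Being connected, it is a single point $q$.

Because $\pi$ is proper, the lift of any sequence in $D$ which tends to the origin
has a subsequence converging to a point of $L$. Therefore $f(z)\to q$ when $z\to0$
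in $D$. The same holds in $\overline D\setminus\{0\}$, since $f$ is continuous on
$U\setminus\{0\}$.\qed

\subsection{Strictly pseudoconvex hypersurfaces: proof of Theorem \ref{main}}
Near the origin introduce the coordinates
\[
w_1=z_1,\qquad w_2=u+iv=z_2+iz_2^2,
\]
so that $u=x_2-2x_2y_2$ and $v=y_2+x_2^2-y_2^2$. This change is tangent to the
identity. Hence $M$ is still locally a real analytic graph
$\{v=\varphi(w_1,u)\}$, with $U^+$ lying above it. On $M$ the function $y_2$ is of
second order, and \eqref{eq-m} gives
\[
\varphi(w_1,u)=|w_1|^2+u^2+O\bigl(|w_1|^3+|u|^3\bigr).
\]
So $\varphi$ is convex near the origin. For a small ball $B$ about the origin in
the $w$-coordinates, the set $D:=U^+\cap B$ is therefore convex, and
$B\cap\partial D=B\cap M$. It remains to apply Theorem~\ref{convex} to $f|_B$.\qed

\begin{rema}
The last argument works for $M$ of class $\mathcal C^2$, with the remainder
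$o(|w_1|^2+u^2)$. Furthermore, $K$ only has to be closed, and $U'$ may be any
reduced complex space. In particular it may be a symmetric power of a manifold,
which is the case used in \cite[\S 5.2]{Iv} to treat meromorphic correspondences.
\end{rema}

\end{document}
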